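# Isomorphisms of the Chameleon Groups: Rigidity and its Exceptions

Claude

*Autonomous unpublished manuscript*

## Contents

Part I. Background (Sections 0–2)
Part II. Generalities (Sections 3–4)
Part III. PL isomorphisms (Sections 5–7)
Part IV. Non-PL isomorphisms (Sections 8–9)
Part V. Examples (Sections 10–11)

## PART I. BACKGROUND

### 0. Introduction.

Thompson's groups $F$ and $T$ are groups of piecewise linear (PL) homeomorphisms whose slopes are powers of 2 and whose breaks are dyadic rationals. One may replace the powers of 2 by any group $P$ of positive reals, and the dyadic rationals by any $P$-invariant subgroup $A$ of $\mathbf R$. An isomorphism between two of the resulting groups is always conjugation by a homeomorphism. It is called *exotic* if that homeomorphism is not PL.

Brin [5] proved that $F$ and $T$ have no exotic automorphisms, and so determined their automorphism groups. Bieri and Strebel [2] excluded exotic isomorphisms when $P$ is not cyclic. Brin and Guzmán [6] then found exotic automorphisms for $P=\langle n\rangle$ and $A=\mathbf Z[\frac1n]$ with $n\ge3$.

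We prove that, up to a change of scale, the pairs of Brin and Guzmán are the only ones with exotic isomorphisms. Thus Brin's theorem extends to every other pair $(A,P)$. For example, let $\tau$ be the golden ratio, and let $F_\tau$ and $T_\tau$ be the groups on the interval and the circle with $P=\langle\tau\rangle$ and $A=\mathbf Z[\tau]$. Then $\operatorname{Out}(T_\tau)$ has order 2, and $\operatorname{Out}(F_\tau)$ contains $T_\tau\times T_\tau$ with index 2.

For the exceptional pairs we show that exotic maps affect the classification. The circle groups $T_{n,r}$ and $T_{n,r'}$ are isomorphic exactly when $\gcd(r,n-1)=\gcd(r',n-1)$. For instance $T_{5,1}\cong T_{5,3}$, although no PL homeomorphism conjugates one to the other. Together, the two results solve the isomorphism problem for the circle groups of all pairs $(A,P)$.

We do not determine the algebraic structure of $\operatorname{Out}(T_{n,r})$ for $n\ge3$. In particular we do not decide whether it is finitely generated.

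### 1. Statements, history and outline.

A *pair* $(A,P)$ consists of a subgroup $P\ne1$ of the positive reals and a subgroup $A\neq0$ of $\mathbf R$ with $PA=A$. Let $\Delta$ be the subgroup generated by all $(p-1)a$ with $p\in P$ and $a\in A$. It is dense in $\mathbf R$. For an integer $n\ge 2$, the pair is *$n$-adic* if $P=\langle n\rangle$ and $A=a\mathbf Z[\frac1n]$ for some real $a$. In that case $A/\Delta$ is cyclic of order $n-1$.

Let $X$ be an open interval, bounded or not, or a circle $S_r=\mathbf R/r\mathbf Z$ with $0<r\in A$. The breaks of a PL map may be infinite in number but may not accumulate in its domain. Let $PL(X;A,P)$ be the group of PL self homeomorphisms of $X$ that

(1) have all slopes in $P$,
(2) have all breaks in $A$, and
(3) carry the points of $A$ onto the points of $A$.

Allowing slopes in $\pm P$ gives the group $\widetilde{PL}(X;A,P)$. Let $B(X;A,P)$ be the subgroup generated by the elements supported in compact arcs of $X$. A group $G$ has *type* $(X;A,P)$ if
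$$B(X;A,P)\subseteq G\subseteq\widetilde{PL}(X;A,P).$$

The main examples are $T(r;A,P)=PL(S_r;A,P)$ and the group $F(r;A,P)$ of elements of $PL((0,r);A,P)$ with finitely many breaks. For the pair $(\mathbf Z[\frac1n],\langle n\rangle)$ we write $T_{n,r}$ and $PL_n(\mathbf R)$, as in [5].

THEOREM 1. *Let $\Phi$ be an isomorphism from a group of type $(X;A,P)$ to a group of type $(X';A',P')$. Then*

(i) *$\Phi$ is conjugation by a unique homeomorphism $h:X\to X'$, and $h$ carries the points of $A$ onto the points of $A'$;*

(ii) *$P'=P$, and $A'=sA$ for some real $s$;*

(iii) *unless $(A,P)$ is $n$-adic with $n\ge3$, the map $h$ is PL, its breaks are in $A$, and $s$ can be chosen so that all its slopes are in $sP$.*

The exception in (iii) is needed for every $n\ge3$.

COROLLARY 1.1. *Assume that $(A,P)$ is not $n$-adic with $n\ge3$, and let $U=\{s\in\mathbf R\mid sA=A\}$.*

(i) $\operatorname{Out}(T(r;A,P))\cong\{s\in U\mid(|s|-1)r\in\Delta\}/P$.

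(ii) *Let $P=\langle\lambda\rangle$ with $\lambda>1$, and put $F=F(r;A,P)$ and $T=T((\lambda-1)r;A,P)$. There are exact sequences*
$$1\to\operatorname{Aut}_1(F)\to\operatorname{Aut}(F)\to U/P\to1,$$
$$1\to F\to\operatorname{Aut}_1(F)\to T\times T\to A/\Delta\to1.$$

The next result covers all pairs.

THEOREM 2. (i) *$T(r;A,P)\cong T(r';A',P')$ if and only if $P'=P$ and there is an $s>0$ with $A'=sA$ such that*

- *$sr$ and $r'$ are equal in $A'/\Delta'$, when the pairs are not $n$-adic;*
- *$sr$ and $r'$ generate the same subgroup of $A'/\Delta'$, when the pairs are $n$-adic.*

*In particular, for positive integers $r$ and $r'$, we have $T_{n,r}\cong T_{n',r'}$ if and only if $n=n'$ and $\gcd(r,n-1)=\gcd(r',n-1)$.*

(ii) *If $P$ is cyclic, then $F(r;A,P)\cong F(r';A',P')$ if and only if $P'=P$ and $A'=sA$ for some real $s$.*

For most pairs, rigidity holds under a much weaker hypothesis than that of Theorem 1. Let $\Gamma$ be a non-abelian group of increasing affine maps of $\mathbf R$. Its group of translations $D$ and its group of slopes $P$ form a pair. An increasing homeomorphism $h:I\to I'$ of open intervals is *tame for $\Gamma$* if $hfh^{-1}$ is PL on $h(I\cap f^{-1}I)$ for every $f\in\Gamma$. Nothing is assumed about the slopes or breaks of these maps.

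THEOREM 3. *There is a non-PL homeomorphism that is tame for $\Gamma$ if and only if $(D,P)$ is $n$-adic for some $n\ge2$, or $D\cong\mathbf Z^2$.*

Let $\nu_n$ be the map $x\mapsto nx$ on $S_1$.

THEOREM 4. *Let $h$ be an orientation preserving homeomorphism of $S_1$. If $h\nu_2h^{-1}$ and $h^{-1}\nu_2h$ are PL and one of them has only dyadic breaks, then $h$ is PL. The condition on the breaks cannot be omitted.*

This strengthens Theorem 3 of [5] and answers the question raised in the Remark in Section 13 of that paper.

We now describe the earlier work. Part (i) of Theorem 1 is known, and we take it from Rubin's theorem. For intervals and non-cyclic $P$, parts (ii) and (iii) are due to Bieri and Strebel [2]. They also treat the full groups of maps with finitely many breaks on unbounded intervals, classify the $F(r;A,P)$ for non-cyclic $P$, and prove the "if" half of Theorem 2(ii). The 2-adic case of Theorem 1 is Brin's theorem, of which Olukoya [16] gave another proof. Liousse [12] proved a one-sided statement like Theorem 3 for Thompson–Stein groups on the circle with at least three independent integer slopes.

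Matui [14] classified the groupoids of germs of $A\rtimes P$, for countable $A$ of rank at least 2 and finitely generated $P$, by computing their first cohomology. Under those hypotheses his work gives Theorem 1(ii) for groups that use all these germs, such as $T(r;A,P)$. The first case in Section 4 is close to it in spirit. He leaves rank one open. The germs of $F(r;A,P)$ use only the translations in $\Delta$, and this smaller groupoid is the reason for Section 5.

For $n$-adic pairs, automorphisms are described by transducers in [3] and [15]. An automorphism of $T_{n,n-1}$ multiplies the lengths of $n$-adic arcs, taken modulo $\Delta$, by a unit of $\mathbf Z_{n-1}$. Olukoya [15] leaves open whether every unit occurs, and Proposition 9.1 shows that it does. Necessary conditions for isomorphism among the $T_{n,r}$ appear in [8] and [11]. The corresponding classification of the Higman–Thompson groups on the Cantor set was completed by Pardo [17], whose isomorphisms need not respect the circular order.

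Section 2 makes Theorem 1 a local question. Part II proves the rigidity half of Theorem 3. Part III treats the families that Theorem 3 leaves over and proves Theorem 1, its corollary and Theorem 4. Part IV constructs the exotic isomorphisms needed for Theorem 2. Part V contains the examples showing that Theorems 1, 3 and 4 are sharp.

### 2. Transitivity and germs.

We quote two results.

THEOREM 2.1 (BIERI–STREBEL [2, Chapter A]). *Let $a$ and $a'$ be positive elements of $A$. There is a PL homeomorphism $[0,a]\to[0,a']$ with slopes in $P$ and breaks in $A$ if and only if $a-a'\in\Delta$.*

THEOREM 2.2 (RUBIN [18]). *Let $G$ and $G'$ be groups of homeomorphisms of locally compact Hausdorff spaces without isolated points. Assume for both groups that, for every open $V$ and $x\in V$, the orbit of $x$ under the elements supported in $V$ is somewhere dense. Then each isomorphism $G\to G'$ is conjugation by a unique homeomorphism.*

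Write $t_d(x)=x+d$. Let $\Gamma(A,P)$ be the group of maps $x\mapsto px+d$ with $p\in P$ and $d\in\Delta$. It preserves each coset of $\Delta$ in $A$, and it is normalized by every $t_a$ with $a\in A$. The *pieces* of a PL map are the affine maps with which it agrees on open intervals.

LEMMA 2.3. *Let $I$ be an open interval. A germ from $x\in I$ to a point of $I$ belongs to an element of $B(I;A,P)$ if and only if its left and right pieces are in $\Gamma(A,P)$, and are equal when $x\notin A$.*

PROOF: If $px+d$ and $p'x+d'$ agree at $a\in A$, then $d-d'=(p'-p)a\in\Delta$. The first piece of an element of $B(I;A,P)$ is the identity, so all its pieces are in $\Gamma(A,P)$.

Conversely, represent a germ as described on an interval with endpoints in $A$. It moves these endpoints by elements of $\Delta$, so Theorem 2.1 joins it to the identity on both sides. ∎

By Lemma 2.3, Theorem 2.2 applies to the groups of Theorem 1 and provides $h$. After composing with $x\mapsto-x$, we may assume that $h$ preserves orientation. Let $I\subseteq X$ be an open interval, where a proper arc of a circle is identified with a lift to $\mathbf R$. The elements of the group with compact support in $I$ form $B(I;A,P)$. With $I'=h(I)$, it follows that
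$$hB(I;A,P)h^{-1}=B(I';A',P').$$
We call an increasing homeomorphism $h:I\to I'$ with this property a *local isomorphism*.

LEMMA 2.4. *Let $h:I\to I'$ be a local isomorphism.*

(i) *$h$ carries $A\cap I$ onto $A'\cap I'$ and induces a bijection $A/\Delta\to A'/\Delta'$.*

(ii) *For $f\in\Gamma(A,P)$, the map $hfh^{-1}$ is PL with pieces in $\Gamma(A',P')$ and breaks in $A'$.*

(iii) *If $h$ is affine with slope $s$ on some open interval, then $P'=P$ and $A'=sA$, and $h$ is PL with breaks in $A$ and slopes in $sP$.*

PROOF: A point is in $A$ exactly when some germ of $B(I;A,P)$ there is the identity on one side only. The cosets of $\Delta$ are the orbits of these points. This gives (i), and (ii) is immediate from Lemma 2.3.

For (iii), let $h$ be affine on $J$. Conjugating the dilations about a point of $A\cap J$, in both directions, gives $P'=P$. The differences of points of $A\cap J$ generate $A$, so $A'=sA$. Given $x\in I$, choose $d\in\Delta$ with $x+d\in J$. Near $x$ we have
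$$h=(ht_{-d}h^{-1})\circ h\circ t_d, \tag{2-1}$$
and the remaining claims follow from (ii). ∎

## PART II. GENERALITIES

### 3. Slopes and break values.

Let $\Gamma$, $D$ and $P$ be as in Theorem 3, and let $h:I\to I'$ be tame for $\Gamma$. When $x$ and $fx$ are in $I$, define
$$c(f,x)=\log\,(hfh^{-1})'_+(hx),\qquad b(f,x)=\log\frac{(hfh^{-1})'_+(hx)}{(hfh^{-1})'_-(hx)}.$$
Here $b$ is the break value of [5, Section 9]. Both functions obey the chain rule
$$c(fg,x)=c(f,gx)+c(g,x),$$
and $c(f,\cdot)$ is a right continuous step function whose jumps are $b(f,\cdot)$.

LEMMA 3.1. *Let $D_1\subseteq D$ be a dense subgroup and $J\subseteq I$ an open interval. If $b(t_d,x)=0$ whenever $d\in D_1$ and $x,x+d\in J$, then $h$ is PL.*

PROOF: For three points of $J$, the ratio $(hy-hx)/(hz-hx)$ is unchanged by any translation from $D_1$ that keeps them in $J$. By continuity the same is true of all real translations. So on $J$ we have $h(x+d)=\alpha(d)h(x)+\beta(d)$, with $\alpha$ positive and continuous.

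The monotone function $h$ is differentiable at some point of $J$, and hence at all of them, with $h'(x+d)=\alpha(d)h'(x)$. Therefore $h'(x)=Ce^{\kappa x}$ on $J$. Some $f\in\Gamma$ of slope $\lambda\ne1$ has its fixed point in $J$. If $\kappa\ne0$, then $hfh^{-1}$ is locally an affine conjugate of $y\mapsto y^\lambda$, which is not PL. So $h$ is affine on $J$, and (2-1), with $d\in D$, shows that $h$ is PL. ∎

LEMMA 3.2 (SPREADING). *Let $D_1\subseteq D$ be a dense subgroup of infinite index, and let $J\subseteq I$ be an open interval. Call a coset $C$ of $D_1$ in $\mathbf R$ bad if $b(t_{y-x},x)\ne0$ for some $x,y\in C\cap J$. If there is an $m$ such that each coset of $D$ contains at most $m$ bad cosets, then $h$ is PL.*

PROOF: Choose $d_0,\dots,d_m\in D$, distinct modulo $D_1$, and so small that some open interval $J_0\subseteq J$ has every $J_0+d_j$ in $J$. Shrink $J_0$ until every $b(t_{d_j},\cdot)$ vanishes on it.

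Let $x,y\in J_0$ with $y-x\in D_1$. Some coset $x+d_j+D_1$ is not bad. Since translations commute, the chain rule gives
$$b(t_{y-x},x)=b(t_{y-x},x+d_j)=0.$$
Now Lemma 3.1 applies. ∎

We say that $h$ *matches* $\Gamma$ with a second such group $\Gamma'$ if every $hfh^{-1}$ with $f\in\Gamma$ is PL with pieces in $\Gamma'$, and every $h^{-1}gh$ with $g\in\Gamma'$ is PL with pieces in $\Gamma$. A local isomorphism matches $\Gamma(A,P)$ with $\Gamma(A',P')$. The next lemma supplies a version of the function $\Sigma$ of [5].

LEMMA 3.3. *Assume that $h$ matches $\Gamma$ with $\Gamma'$ and that both slope groups are cyclic. If $f$ is the contracting generator of a non-trivial stabilizer $\Gamma_x$ with $x\in I$, then near $hx$ the map $hfh^{-1}$ is the contracting generator of $\Gamma'_{hx}$. There is a function $\Sigma:I\to\mathbf R$ with*
$$b(f,x)=\Sigma(fx)-\Sigma(x). \tag{3-1}$$

PROOF: Taking the right piece of $hfh^{-1}$ at $hx$ is an isomorphism $\Gamma_x\to\Gamma'_{hx}$, and so is taking the left piece. These groups are cyclic and both isomorphisms take contractions to contractions, so the two isomorphisms agree. Thus $b$ vanishes on stabilizers.

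Choose a point $x_0\in I$ in each orbit and put $\Sigma(fx_0)=b(f,x_0)$. By the chain rule this is well defined and satisfies (3-1). ∎

We will often use the following map. Let $a,e\in D$ be positive and rationally independent, and let $J=(u,u+a+e]$ have its closure in $I$. Put
$$Rx=\begin{cases}x+a,&u<x\le u+e,\\ x-e,&u+e<x\le u+a+e.\end{cases} \tag{3-2}$$
This is an irrational rotation of a circle of length $a+e$. Its orbits are the intersections of $J$ with the cosets of $\mathbf Za+\mathbf Ze$. Multiplying $a$ and $e$ by a small element of $P$ makes $J$ as short as we wish.

### 4. One-sided rigidity.

We prove the "only if" half of Theorem 3. The converse is in Section 11. Let $h$ be tame for $\Gamma$ and not PL.

**4.1. Rank at least two.** Suppose that $D$ has two rationally independent elements. Take $R$ and $J$ as in (3-2), and let $D_1=\mathbf Za+\mathbf Ze$. The value $b(t_{Rx-x},x)$ is non-zero for only finitely many $x\in J$. By the chain rule, only finitely many cosets of $D_1$ are bad. Lemma 3.2 shows that $D_1$ has finite index in $D$. Hence $D\cong\mathbf Z^2$.

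**4.2. Rank one.** Now $P\subseteq\mathbf Q$. Let $\lambda=p/q>1$ be any element of $P$, in lowest terms. After an affine change of coordinate, $x\mapsto\lambda x$ is in $\Gamma$, we have $1\in D\subseteq\mathbf Q$, and $[-1,2]\subseteq I$. Let
$$J=(0,1),\qquad D_1=\mathbf Z[\lambda^{-1}]=\mathbf Z[\tfrac1p].$$
Let $E$ be the set of $z\in[-1,2]$ such that $fz\in[-1,2]$ and $b(f,z)\ne0$, where $f$ is $t_1$ or one of the maps $x\mapsto\lambda x-m$ with $m\in\mathbf Z$. The set $E$ is finite.

Two points of $J$ in the same coset of $D_1$ are joined by steps of the form $\pm\lambda^{-k}$ with $k\ge0$. Ordering the steps so that they always head toward the second point keeps the path in $[-1,2]$. So each bad coset contains points $x_0$ and $y_0=x_0+\lambda^{-k}$ of $[-1,2]$ with $b(t_{\lambda^{-k}},x_0)\neq0$.

For $0\le i<k$, choose integers $m_i$ so that $x_{i+1}=\lambda x_i-m_i$ is in $[0,1)$. Put $y_i=x_i+\lambda^{i-k}$. All of these points are in $[-1,2]$. If $f$ is the composition of the $k$ maps used, then $t_{\lambda^{-k}}=f^{-1}t_1f$. By the chain rule, some $x_i$ or $y_i$ is in $E$. Both $\lambda^{-i}x_i$ and $\lambda^{-i}y_i$ are congruent to $x_0$ modulo $D_1$. Thus each bad coset has the form
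$$\lambda^{-i}z+D_1,\qquad z\in E,\ i\ge0.$$

For rational $z$, these cosets lie in the finite group $(zD_1+D_1)/D_1$. For irrational $z$, they lie in distinct cosets of $\mathbf Q$. By Lemma 3.2, $D_1$ has finite index in $D$.

Therefore $D$ is a finitely generated $\mathbf Z[\frac1p]$-submodule of $\mathbf Q$, so $D=a\mathbf Z[\frac1p]$. Now $\lambda D=D$ forces $q=1$. Thus every element of $P$ greater than 1 is an integer. So $P$ is discrete, $P=\langle n\rangle$, and $(D,P)$ is $n$-adic. ∎

## PART III. PL ISOMORPHISMS

Call a pair $(A,P)$ *quadratic* if $A\cong\mathbf Z^2$. After rescaling, $A$ lies in a real quadratic field $K$ and $P$ consists of units of $K$. So $P=\langle\lambda\rangle$ for some $\lambda>1$. With a bar denoting Galois conjugation, $\lambda\bar\lambda=\pm1$, and the points $(x,\bar x)$ with $x\in A$ form a lattice in $\mathbf R^2$.

Whenever $P=\langle\lambda\rangle$ we have $\Delta=(\lambda-1)A$. So Section 4, applied to $h$ and $h^{-1}$, shows that if a local isomorphism $h$ is not PL, then each of its two pairs is quadratic or $n$-adic.

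### 5. Quadratic pairs.

PROPOSITION 5.1. *If $(A,P)$ is quadratic, then every local isomorphism $h:I\to I'$ from $(A,P)$ to a pair $(A',P')$ is PL.*

The proof occupies this section. We may assume that $(A',P')$ is quadratic or $n$-adic. Write $\Gamma=\Gamma(A,P)$ and $\Gamma'=\Gamma(A',P')$. Take $R$ and $J$ as in (3-2), with $a,e$ a basis of $\Delta$.

**5.1. The two ends of a coset.** Call a function $\sigma$ on $A\cap I$ *almost invariant* if, for each $f\in\Gamma$, we have $\sigma(fx)=\sigma(x)$ with finitely many exceptions in each compact subset of $I\cap f^{-1}I$.

For a coset $C\in A/\Delta$, the set $C\cap J$ is one orbit of $R$. So an almost invariant $\sigma$ has $\sigma(R^jx)$ eventually constant as $j\to+\infty$, and also as $j\to-\infty$. We have $R^jx=x+ja-m_j(a+e)$ with $m_j=ja/(a+e)+O(1)$, and so
$$\overline{R^jx}=j\,\frac{\bar ae-a\bar e}{a+e}+O(1).$$
The coefficient of $j$ is not zero. Hence there are constants $\sigma_C^+$ and $\sigma_C^-$ with
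$$\sigma(x)=\sigma_C^{\operatorname{sgn}\bar x}\quad\text{for all but finitely many }x\in C\cap J. \tag{5-1}$$

Suppose that $(A',P')$ is $n$-adic, and rescale so that $A'=\mathbf Z[\frac1n]$. For $y=m/n^k$ with $m,k\in\mathbf Z$ and $n\nmid m$, let $\sigma'(y)$ be the residue of $m$ modulo $n^3$. Put $\sigma'(0)=0$. This function is almost invariant for $\Gamma'$. On the points of $\Delta'$ in any interval, it takes $n^3-n^2\ge4$ values infinitely often. By Lemma 2.4, the function $\sigma'h$ contradicts (5-1).

So $(A',P')$ is quadratic, with $P'=\langle\lambda'\rangle$ and $\lambda'>1$. Take the logarithms in Section 3 to the base $\lambda'$, and put
$$c_0(f,x)=c(f,x)-\log_\lambda f'.$$
This obeys the chain rule and has jumps $b$. Let $\Sigma$ be given by Lemma 3.3. It vanishes off $A$ and is almost invariant. Put $\delta_C=\Sigma^+_C-\Sigma^-_C$. By (5-1) and Lemma 3.1, it suffices to show that every $\delta_C$ is zero.

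Summing the jumps of $c(t_a,\cdot)$ and $c(t_e,\cdot)$ gives
$$\sum_{x\in J}\big(\Sigma(Rx)-\Sigma(x)\big)=c(t_a,u+e)-c(t_a,u)-c(t_e,u+a)+c(t_e,u). \tag{5-2}$$
The right side is zero because $t_at_e=t_et_a$. The left side telescopes along each orbit. Thus
$$\sum_C\delta_C=0. \tag{5-3}$$

**5.2. Averaging.** Call $x$ *periodic* if $\Gamma_x\ne1$, and let $\lambda^{-\ell(x)}$ be the slope of the contracting generator $f$ of $\Gamma_x$. Define $\ell'$ in the same way for $\Gamma'$, and put $L(x)=\ell'(hx)$. By Lemma 3.3,
$$c_0(f,x)=\ell(x)-L(x).$$
The function $\ell$ is invariant under translation by $A$. The function $L$ is invariant under translation by $\Delta$, and so extends to all periodic points of $\mathbf R$. Both equal 1 on $A$.

Let $a_1,\dots,a_m$ be small representatives of $A/\Delta$. We claim that for every periodic $x$,
$$\sum_iL(x+a_i)=m\,\ell(x). \tag{5-4}$$

By (5-1) and (5-3), there is an open interval $J_0$, with every $J_0+a_i$ in $J$, such that $\sum_i\Sigma(x+a_i)$ is constant on $A\cap J_0$. For $x$ and $fx$ in $J_0$, put
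$$\hat c(f)=\sum_ic_0(t_{a_i}ft_{-a_i},\,x+a_i).$$
The right side has no jumps, so it does not depend on $x$. It obeys the chain rule.

Let $g$ be the contraction of slope $\lambda^{-1}$ about a point of $A\cap J_0$. Then $\hat c(g)=0$. From $gt_d=t_{d/\lambda}g$ we get $\hat c(t_{d/\lambda})=\hat c(t_d)$. So $\hat c$ vanishes on small translations from $(1-\lambda^{-1})\Delta$. This group has finite index in $\Delta$, so $\hat c$ vanishes on all small translations in $\Gamma$. By subdividing, it vanishes on every translation for which it is defined.

A contraction $f\in\Gamma$ that fixes a point of $J_0$ has the form $t_dg^k$ with $k>0$, so $\hat c(f)=0$. This is (5-4) for $x\in J_0$, and translation by $\Delta$ gives it in general.

We now show that $L=\ell$. If not, choose a periodic $x$ with $L(x)\neq\ell(x)$ and with $\min\{\ell(x),L(x)\}$ as small as possible. Everything above applies to $h^{-1}$ as well, so we may assume that $\ell(x)<L(x)$. By (5-4), some $i$ has
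$$L(x+a_i)<\ell(x)=\ell(x+a_i).$$
This contradicts the choice of $x$. Therefore
$$c_0(f,x)=0\quad\text{whenever }fx=x. \tag{5-5}$$

**5.3. Closing up.** We finish with a periodic point argument in the manner of Livšic [13]. Fix a coset $C$. After translating by a point of $C$, we may assume that $C=\Delta$ and that $0$ is interior to $J$.

Choose $V=[-\epsilon,\epsilon]\subseteq J$ so that (5-1) holds for $\Sigma$ at every non-zero point of $A\cap V$. Choose $d\in\Delta$ with $0<d<\epsilon$ and $\bar d>0$, and put
$$f_\pm(x)=\lambda^{-2k}x\pm d.$$
Then $\overline{f_\pm x}=\lambda^{2k}\bar x\pm\bar d$, and $|\bar x|$ is bounded away from 0 on the non-zero points of $A\cap V$. So for large $k$, the maps $f_\pm$ preserve the sign of $\bar x$ at those points, while $f_+V\subseteq(0,\epsilon)$ and $f_-V\subseteq(-\epsilon,0)$.

It follows that $c_0(f_\pm,\cdot)$ has no jump in $V$ except possibly at 0. By (5-5), $c_0(f_+,\cdot)$ is zero on the right half of $V$, and so is $-b(f_+,0)$ on the left half. Likewise $c_0(f_-,\cdot)$ is $b(f_-,0)$ on the right half. Applying (5-5) at the fixed point of $f_+f_-$ gives
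$$0=b(f_-,0)-b(f_+,0)=\Sigma(-d)-\Sigma(d)=-\delta_C.$$
This proves Proposition 5.1. ∎

### 6. The dyadic pair.

The idea of the next proof, that each break forces another at a smaller scale, is Brin's [5, Section 11]. We need it under weaker hypotheses than his.

PROPOSITION 6.1. *Let $\Gamma=\Gamma(\mathbf Z[\frac12],\langle2\rangle)$, and let $h$ match $\Gamma$ with a group $\Gamma'$ whose slope group is cyclic. If $b(f,x)=0$ whenever $x$ is not dyadic, then $h$ is PL.*

PROOF: We may assume that $[0,1]\subseteq I$. For a binary word $w$, let $J_w$ be the closed interval of points of $[0,1]$ having an expansion that starts with $w$. Let $m(w)$ be its midpoint, and put $\sigma(w)=\Sigma(m(w))$.

Apply (3-1) to the maps $x/2$ and $(x+1)/2$. We get an $M\ge1$ such that $\sigma(0w)=\sigma(1w)=\sigma(w)$ for all words of length at least $M$. Call these words *long*. Let $k$ be the least integer such that, on long words, $\sigma$ depends only on the last $k$ letters. If $k=0$, then $h$ is PL by Lemma 3.1.

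Suppose that $k\ge1$. Call two long words $u,v$ *skew* if their last letters differ. By the choice of $k$, there is a word $z$ of length $k-1$ with $\sigma(uz)\ne\sigma(vz)$ for all skew $u,v$. Let $f_{u,v}\in\Gamma$ carry $J_u$ onto $J_v$.

Take any skew $u,v$. Let $g\in\Gamma'$ be the first piece of $hf_{u,v}h^{-1}$ on $h(J_u)$, and let $\psi=h^{-1}gh$. Then $\psi$ is PL with pieces in $\Gamma$, and

($*$) $\psi$ agrees with $f_{u,v}$ on an initial subinterval of $J_u$.

Since $b(f_{u,v},m(uz))\neq0$, there is a first interior point $x=m(uw)$ of $J_u$ with $b(f_{u,v},x)\ne0$. Then $\psi$ agrees with $f_{u,v}$ up to $x$, but not just beyond it. So the right piece of $\psi$ at $x$ takes $x$ to $m(vw)$ with slope $2^sf'_{u,v}$ for some $s\ne0$. Put
$$(u',v')=\begin{cases}(uw10^s,\ vw1),&s>0,\\ (uw1,\ vw10^{-s}),&s<0.\end{cases}$$
These words are skew and satisfy ($*$). Also $J_{u'}\subseteq J_u$ and $J_{v'}\subseteq J_v$, and the left endpoint of $J_{u'}$ is the break $x$ of $\psi$.

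Repeating the argument gives an infinite increasing sequence of breaks of $\psi$ in $[0,1]$, with images in $[0,1]$. Their limit is in the domain of $\psi$, which is impossible for a PL map. ∎

### 7. Proofs of Theorem 1, Corollary 1.1 and Theorem 4.

PROOF OF THEOREM 1: Part (i) was shown in Section 2. If every local isomorphism obtained from $h$ is PL, then (ii) and (iii) follow from Lemma 2.4(iii).

Suppose that one of them is not PL. By Section 4 and Proposition 5.1, the pairs are $n$-adic and $n'$-adic. By Lemma 2.4(i), $n-1=n'-1$, which gives (ii). By Proposition 6.1, $n\ne2$. ∎

With Theorem 1 available, the corollary is a calculation with PL maps like those in [2] and [5, Section 6].

PROOF OF COROLLARY 1.1: Sending a normalizing homeomorphism to its coset of slopes is a homomorphism to $U/P$. For $T(r;A,P)$, the kernel is the group itself. The coset $sP$ occurs exactly when $[0,|s|r]$ can be carried to $[0,r]$ with slopes in $P$ and breaks in $A$. So (i) follows from Theorem 2.1.

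For (ii), let $\operatorname{Aut}_1(F)$ be the kernel. Given a positive $r'\in A$, Theorem 2.1 carries $[0,(1-\lambda^{-1})r']$ onto $[0,(1-\lambda^{-1})r]$. Extend this map so that it conjugates the contraction of slope $\lambda^{-1}$ about $r'$ to the one about $r$. The result has slopes in $P$ and induces an isomorphism
$$F(r';A,P)\cong F(r;A,P). \tag{7-1}$$
Together with the maps $x\mapsto sx$ and $x\mapsto r-x$, this shows that all of $U/P$ occurs.

The germs of $F$ at either end form an infinite cyclic group. So $\operatorname{Aut}_1(F)$ consists of the elements of $PL((0,r);A,P)$ that commute, near each end, with dilation by $\lambda$ about that end. Use the distance from the end as coordinate. Such a germ then descends to the circle $(0,\infty)/P$, which the fundamental domain $[r,\lambda r]$ identifies with $S_{(\lambda-1)r}$. This gives a homomorphism $\operatorname{Aut}_1(F)\to T\times T$ with kernel $F$.

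Each $g\in T$ lifts to a germ at either end, and it moves all points of $A$ by the same class $\rho(g)\in A/\Delta$. Rotations show that $\rho$ is onto. The coordinates at the two ends are oppositely oriented, so by Theorem 2.1, lifts of $g_1$ and $g_2$ can be joined exactly when $\rho(g_1)+\rho(g_2)=0$. ∎

PROOF OF THEOREM 4: The last sentence is Example 2 below. For the rest, lift $h$ to $\mathbf R$ and put $\mu(x)=2x$. By symmetry, we may assume that $h^{-1}\mu h$ has only dyadic breaks. Suppose that $h$ is not PL.

Let $\Gamma$ be the group of all increasing affine $f$ for which $hfh^{-1}$ is PL. Define $\Gamma'$ in the same way from $h^{-1}$. Both contain $\Gamma_2=\langle t_1,\mu\rangle$. By Section 4 their pairs are 2-adic. Let $D\supseteq\mathbf Z[\frac12]$ be the translation group of $\Gamma$. It is a $\Gamma$-invariant subset of $\mathbf R$.

We claim that an increasing affine $f$ is in $\Gamma$ as soon as $hfh^{-1}$ is PL on one open interval. For a translation, this follows from $f=t_{-d}ft_d$ with $d$ dyadic. For general $f$, the case of translations puts $t_{f'd}=ft_df^{-1}$ in $\Gamma$ for small dyadic $d$, and hence for all dyadic $d$. Then $f=t_{-f'd}ft_d$ proves the claim. The claim and its analogue for $h^{-1}$ show that $h$ matches $\Gamma$ with $\Gamma'$.

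Let $b'$ be the break function of $h^{-1}$, and let $Y=h(\mathbf R-D)$. The set $Y$ is $\Gamma'$-invariant. By hypothesis and the chain rule, $b'$ vanishes on $\Gamma_2\times Y$. For a translation $t\in\Gamma'$ and $y\in Y$, it follows that $b'(t,y+d)=b'(t,y)$ for every dyadic $d$. Breaks are discrete, so $b'(t,y)=0$. Thus $b'$ vanishes on $\Gamma'\times Y$.

Now let $f\in\Gamma$ and $x\notin D$, and let $g$ be the right piece of $hfh^{-1}$ at $hx$. The map $h^{-1}gh$ has no break at $x$, so it agrees with $f$ on both sides of $x$. Thus $b(f,x)=0$. After rescaling $D$ to $\mathbf Z[\frac12]$, Proposition 6.1 gives a contradiction. ∎

## PART IV. NON-PL ISOMORPHISMS — PROOF OF THEOREM 2

In this part $n\ge3$ and $N=n-1$. A *$PL_n$ map* is a PL homeomorphism between compact intervals, with slopes in $\langle n\rangle$ and with all endpoints and breaks in $\mathbf Z[\frac1n]$.

### 8. Presentations.

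A *presentation* is a finite alphabet together with finitely many relations between non-empty words. We use two reversible moves, of the kind introduced for diagram groups by Guba and Sapir [9].

(M1) Rewrite one side of one relation, using the other relations.

(M2) Add a new letter $e$ and a relation $e=w$, where $w$ is a word in the old letters, or undo this.

A *realization* gives each letter a positive integer length, and so gives each word $w$ a length $|w|$. It also gives each relation $w=w'$ a $PL_n$ map $[0,|w|]\to[0,|w'|]$. Applying a relation to a subword, in either direction, then defines a $PL_n$ map which is a translation on each of the other letters. By composition, every derivation defines a $PL_n$ map.

The realization is *full* if, for all non-empty words $w$ and $w'$, every $PL_n$ map $[0,|w|]\to[0,|w'|]$ comes from a derivation of $w'$ from $w$. The presentation $\langle x\mid x=x^n\rangle$, with $|x|=1$ and the linear map $[0,1]\to[0,n]$, is full. This is the usual description of $PL_n$ maps by pairs of $n$-ary forests.

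LEMMA 8.1. *The moves preserve the existence of a full realization, without changing the lengths of the letters that remain.*

PROOF: For (M1), compose the map of the relation with the map of the rewriting. Derivations then give the same maps as before.

When adding $e=w$, put $|e|=|w|$ and use the identity map. When removing it, take a derivation between words without $e$, and expand every $e$ to $w$ at every stage. The steps that use $e=w$ disappear, and the composite map is unchanged. ∎

LEMMA 8.2. *Let $u$ be prime to $N$, and assume that $\langle y\mid y=y^n\rangle$ has a full realization with $|y|=u$. Then $PL_n(\mathbf R)$ is normalized by a homeomorphism $h$ with $h(x+1)=h(x)+u$.*

PROOF: Extend the map $\gamma:[0,u]\to[0,nu]$ of the relation to $\mathbf R$ by $\gamma(x+u)=\gamma(x)+nu$. The set
$$V=\bigcup_{k\ge0}\gamma^{-k}(u\mathbf Z)\subseteq\mathbf Z[\tfrac1n]$$
is invariant under $\gamma^{\pm1}$ and $t_u^{\pm1}$. So it is invariant under the maps of all derivations.

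Let $a\in(0,u)$ be in $\mathbf Z[\frac1n]$. Choose $i,j\ge1$ with $ui\equiv a$ and $uj\equiv u-a$ modulo $\Delta$. By Theorem 2.1, some $PL_n$ map $[0,u]\to[0,u(i+j)]$ takes $a$ to $ui$. Fullness gives $a\in V$. So $V=\mathbf Z[\frac1n]$.

The formula $h(j/n^k)=\gamma^{-k}(uj)$ therefore defines an increasing bijection of $\mathbf Z[\frac1n]$. It extends to a homeomorphism with $h(x+1)=h(x)+u$ and $h(nx)=\gamma h(x)$. This conjugates the map of each derivation in $\langle x\mid x=x^n\rangle$ to the map of the same derivation in $\langle y\mid y=y^n\rangle$. By fullness, it conjugates the set of $PL_n$ maps $[0,i]\to[0,j]$ onto the set of $PL_n$ maps $[0,ui]\to[0,uj]$.

Since $u$ generates $\mathbf Z[\frac1n]/\Delta$, Lemma 2.3 shows that every germ of $PL_n(\mathbf R)$ becomes a germ of one of the latter maps after composition on both sides with powers of $t_u$. The same holds for the former maps and $t_1$. So $h$ normalizes $PL_n(\mathbf R)$. ∎

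To apply this we need many moves. We obtain them by making a presentation behave like a group presentation, on which operations like those of Andrews and Curtis [1] become available.

Let the alphabet be $\{x\}\cup S$. The *blocks* are the words $x$ and $xs$ with $s\in S$. A word is *admissible* if it is a product of blocks followed by one $x$. Call a presentation
$$\langle x,S\mid x=Qx,\ \ s=U_s\ (s\in S)\rangle$$
*group-like* if the $U_s$ are admissible, $Q$ is a product of blocks, and the monoid with the blocks as generators and the one relation $Q=1$ is a group. That group is then $\Pi=\langle x,S\mid Q\rangle$. We call the elements $r_s=s^{-1}U_s$ of $\Pi$ the *relators*.

To recognize that the monoid is a group, we use the fact that if $ghg$ is invertible in a monoid, then so are $g$ and $h$.

LEMMA 8.3. *In a group-like presentation, the move (M1) can replace any $r_s$ by any element $r$ congruent to it modulo the normal closure of the other relators. The new $U_s$ can be any admissible word that represents $sr$.*

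PROOF: Every element of $\Pi$ is represented by an admissible word. Add to the monoid of blocks the relations $xs'=xU_{s'}$ for $s'\ne s$. The result is a group, and so it is the quotient of $\Pi$ by the other relators.

Two admissible words that are equal in this quotient are therefore connected by applying these monoid relations to their blocks. In an admissible word, each position between blocks is followed by the letter $x$. So each such step is an application of $x=Qx$ or of some $s'=U_{s'}$. ∎

LEMMA 8.4. *Let $m\ge2$. The presentation $\langle x,\beta\mid x=x^m\beta x^m,\ \beta=U_\beta\rangle$, with $U_\beta$ admissible, is group-like, and $\Pi$ is infinite cyclic on $x$. If $r_\beta=x^N$, then it is connected to $\langle x\mid x=x^n\rangle$ by moves that never remove $x$.*

PROOF: We have $Q=x^{m-1}(x\beta)x^{m-1}$, which gives the first claim. By Lemma 8.3, it suffices to reach one such presentation with $r_\beta=x^N$.

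Start with $x=x^n$ and add $z=x$. Rewrite the first relation as $x=xzx^{n-2}$. Use it to rewrite the second as $z=xzx^{n-2}$. Use that to rewrite the first as $x=x^mzx^{m(n-2)}$. Add $\beta=zx^e$, where $e=m(n-3)$, and rewrite the first relation as $x=x^m\beta x^m$.

Repeated use of this relation on the first letter turns $x^{n-2}$ into $x^eU$ with $U$ admissible. This step needs $n\ge3$. So the second relation can be rewritten as $z=x\beta U$. Substitute it in the third and remove $z$. We are left with $\beta=x\beta Ux^e$, whose relator is $x^{n-1}$. ∎

### 9. Changing the generator.

PROPOSITION 9.1. *Let $u\ge9$ be prime to $n-1$. Then $PL_n(\mathbf R)$ is normalized by a homeomorphism $h$ with $h(x+1)=h(x)+u$.*

PROOF: Choose integers $v\ge5$ and $k$ with $uv=1+kN$. Begin with $\langle x\mid x=x^n\rangle$, where $|x|=1$, and apply Lemma 8.4 with $m=2u$. Add the letters $\eta=x$ and $\alpha=x^{u-8}$. The word
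$$W=x^2\eta x\alpha x\eta x^2$$
has length $u$, and the first relation can be rewritten as $x=W^2\beta W^2$.

In blocks, $W=Ex$ with $E=x(x\eta)(x\alpha)(x\eta)x$, and $Q=ExE(x\beta)ExE$. So $E$, $x$, $x\eta$, $x\alpha$ and $x\beta$ are in turn seen to be invertible, and the presentation is group-like.

The group $\Pi$ is free on $x,\eta,\alpha$. With $t=x^{-1}\eta$, it is also free on $x,t,W$. We have $r_\alpha=\alpha^{-1}x^{u-8}$ and $r_\eta=t^{-1}$. Modulo these two relators, $W=x^u$ and $r_\beta=x^N$.

We first note that *if two relators $r_1,r_2$ are part of a basis $r_1,r_2,g$ of $\Pi$, then $r_1$ can be replaced by any conjugate.* The third relator is congruent modulo $r_1,r_2$ to some $g^j$, so it can be replaced by $g^jr_1$. The quotient of $\Pi$ by $r_2$ and $g^jr_1$ is cyclic, so $r_1$ can now be replaced by a conjugate. The third relator can then be restored.

Let $d:\langle x,t\rangle\to\mathbf Z$ be the homomorphism with $d(x)=v$ and $d(t)=N$. For $g\in\langle x,t\rangle$, write $g^*=gW^{-d(g)}$. Then
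$$(g_1g_2^{\pm1})^*\equiv g_1^*\quad\text{modulo }g_2^*. \tag{9-1}$$

The exponent sums of $\eta^{-1}$ and $x^{-1}$ in $(x,t)$ are the rows of the first of the matrices
$$\begin{pmatrix}-1&-1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}u&-k\\N&-v\end{pmatrix}.$$
Both have determinant $-1$. Starting with $(\eta^{-1},x^{-1})$, repeatedly multiply one entry on the right by the other or by its inverse. Since elementary matrices generate $SL_2(\mathbf Z)$, we can reach elements $(w_1,w_2)$ whose exponent sums are the rows of the second matrix. We have $d(w_1)=1$ and $d(w_2)=0$. So modulo $t$,
$$w_1^*\equiv x^uW^{-1},\qquad w_2^*\equiv x^N,\qquad r_\alpha\equiv x^4W^{-1}x^{u-4}.$$

After conjugating $r_\alpha$, Lemma 8.3 changes $(r_\alpha,r_\eta,r_\beta)$ successively to
$$(w_1^*t,\ t^{-1},\ r_\beta),\quad(w_1^*t,\ w_1^*,\ r_\beta),\quad(t,\ w_1^*,\ r_\beta),\quad(t,\ w_1^*,\ w_2^*).$$
By (9-1) we can undo the multiplications that produced $(w_1,w_2)$. This gives
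$$(t,\ \ \eta^{-1}W^{v+N},\ \ x^{-1}W^v).$$
The last two entries form a basis together with $W$. So the last can be replaced by its conjugate $W^2x^{-1}W^{v-2}=\beta^{-1}W^{v-4}$. We may therefore take $U_\eta=W^{v+N}$ and $U_\beta=W^{v-4}$.

Add the letter $y=W$, of length $u$. Three of the relations can now be rewritten as
$$x=y^2\beta y^2,\qquad\eta=y^{v+N},\qquad\beta=y^{v-4}.$$
Substitute for $\eta$ and $\beta$ and remove them. Then do the same for $x=y^v$. What remains is
$$\langle y,\alpha\mid y=y^{4v+N}\alpha y^{4v+N},\ \ \alpha=U\rangle,$$
with $U$ admissible in $y$ and $\alpha$. Its relator is the image of $t=x^{-1}\eta$, which is $y^N$. Lemma 8.4 leads from here to $\langle y\mid y=y^n\rangle$. Lemmas 8.1 and 8.2 complete the proof. ∎

PROOF OF THEOREM 2: Part (ii) follows from Theorem 1(ii), rescaling and (7-1). When the pairs are not $n$-adic with $n\ge3$, part (i) follows from Theorem 1 and Theorem 2.1, by cutting the circles at $0$ and $h(0)$. For $n=2$ the two conditions in (i) agree, since $\Delta'=A'$.

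In the remaining case, Theorem 1(ii) lets us rescale so that both pairs are $(\mathbf Z[\frac1n],\langle n\rangle)$. By Theorem 2.1, the isomorphism type of $T_{n,r}$ depends only on $r$ modulo $\Delta$. So we may take $r$ and $r'$ to be integers.

By Lemma 2.3, the orbits of $B(S_r;A,P)$ on the points of $A$ correspond to the cosets of $\Delta+r\mathbf Z$. There are $\gcd(r,N)$ of them. By Theorem 1(i), this number is an isomorphism invariant.

Conversely, if $\gcd(r,N)=\gcd(r',N)$, then $r'\equiv ur$ modulo $N$ for some $u\ge9$ prime to $N$. The map $h$ of Proposition 9.1 descends to a homeomorphism $S_r\to S_{ur}$. It conjugates $T_{n,r}$ onto $T_{n,ur}$, which is isomorphic to $T_{n,r'}$. ∎

## PART V. EXAMPLES

### 10. Markers.

We use an order preserving form of the marker method of symbolic dynamics [4]. Let $n\ge2$. For a word $w$ in the digits $0,\dots,n-1$, let $\iota_w$ be the increasing affine map of $[0,1]$ onto the interval $J_w$ of points having an expansion that starts with $w$.

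Fix a non-empty word $z$, no proper non-empty prefix of which is also a suffix. Let $\mathcal U$ be the set of words in which $z$ occurs exactly once, at the end. The intervals $J_w$ with $w\in\mathcal U$ have disjoint interiors and dense union.

LEMMA 10.1. *Let $g\neq1$ be an increasing PL homeomorphism of $[0,1]$ that permutes the $J_w$, $w\in\mathcal U$, and is affine on each. Let $g_z$ equal $\iota_zg\iota_z^{-1}$ on $J_z$ and the identity elsewhere. Then there is a non-PL homeomorphism $h$ of $S_1$, fixing 0, with*
$$h^{-1}\nu_nh=\nu_ng_z,\qquad h\nu_nh^{-1}=\nu_ng_z^{-1}.$$

PROOF: For an increasing homeomorphism $k$ of $[0,1]$, let $k^\sharp$ equal $\iota_wk\iota_w^{-1}$ on each $J_w$ with $w\in\mathcal U$, and the identity elsewhere. The operation $\sharp$ is a homomorphism that shrinks uniform distances by a factor of at least 2. The map $g$ commutes with every $k^\sharp$.

So the factors of $h=g^\sharp g^{\sharp\sharp}\cdots$ commute, and this product and the product of the inverses converge uniformly. Thus $h$ is a homeomorphism, and $h\iota_w=\iota_whg$ for $w\in\mathcal U$.

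If $w\in\mathcal U$ and $w\ne z$, then deleting the first digit of $w$ leaves a word of $\mathcal U$. So $\nu_nh=h\nu_n$ on $J_w$. Let $z'$ be $z$ without its first digit. Then $z'\mathcal U\subseteq\mathcal U$, so $h\iota_{z'}=\iota_{z'}h$. Hence
$$\nu_nh\iota_z=\iota_{z'}hg=h\iota_{z'}g=h\nu_ng_z\iota_z.$$
This proves the first formula. Replacing $g$ by $g^{-1}$ gives the second.

If $h$ were PL, it would be the identity on one of the infinitely many $J_w$, and then $hg=1$. But $h$ preserves each $J_w$ and $g$ does not. ∎

### 11. The examples.

EXAMPLE 1: Let $n\ge3$, $m=n-1$ and $z=1$. Let $g$ make the prefix replacements
$$0i\mapsto i\ \ (i<m),\qquad 0m\mapsto m0,\qquad i\mapsto mi\ \ (i>0).$$
These permute $\mathcal U$. The lift of $h$ to $\mathbf R$ that fixes 0 conjugates $t_1$ and $x\mapsto nx$ into $PL_n(\mathbf R)$, and so does its inverse. It therefore preserves $\mathbf Z[\frac1n]$ and normalizes $PL_n(\mathbf R)$, and it gives an exotic automorphism of $T_{n,r}$ for every positive integer $r$. The existence of such automorphisms is due to [6] and [15].

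EXAMPLE 2: Let $n=2$ and $z=100$. Let $g(x)=2x$ on $[0,\frac13]$ and $g(x)=(x+1)/2$ on $[\frac13,1]$. The point $\frac13=.0101\ldots$ lies in no $J_w$ with $w\in\mathcal U$. To its left, $g$ deletes an initial 0. To its right no expansion starts with $00$, and $g$ prefixes a 1. So $g$ carries these intervals affinely to intervals of the same family, and by density it permutes them.

Lemma 10.1 gives a non-PL $h$ for which $h\nu_2h^{-1}$ and $h^{-1}\nu_2h$ are both PL, with slopes that are powers of 2. They have non-dyadic breaks at $\frac7{12}$ and $\frac{13}{24}$ respectively. This completes Theorem 4. Examples 1 and 2 also prove the "if" half of Theorem 3 for $n$-adic pairs.

EXAMPLE 3: We finish Theorem 3 by treating $D\cong\mathbf Z^2$. Choose the coordinate so that $D\subseteq K$ and $\Gamma$ is generated by its translations and $x\mapsto\lambda x$. Take $R$ and $J$ as in (3-2), with $a,e$ a basis of $D$ and with 0 interior to $J$.

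Multiplication by $\lambda$ permutes $K/D$ with finite orbits. Choose a non-zero, finitely supported $\delta:K/D\to\mathbf R$ with sum zero and $\delta(\lambda C)=\lambda\bar\lambda\,\delta(C)$. If $\lambda\bar\lambda=1$, use two orbits. Otherwise alternate signs along an orbit of even length. Such an orbit exists because the number of points fixed by $\lambda^{2^j}$ is finite and tends to infinity.

Put $\Sigma(x)=\delta(x+D)\operatorname{sgn}\bar x$ on $K$, and $\Sigma=0$ elsewhere. Then $\Sigma(\lambda x)=\Sigma(x)$. For each $d\in D$, the function $\Sigma(x+d)-\Sigma(x)$ has discrete support. Choose right continuous step functions $c_a$ and $c_e$ with these jumps for $d=a$ and $d=e$.

The function $c_a(x+e)+c_e(x)-c_e(x+a)-c_a(x)$ has no jumps. By the calculation (5-2), its value is $\pm2\sum\delta=0$. So $c_a$ and $c_e$ extend to a family $c_d$, $d\in D$, that obeys the chain rule. The difference $c_{\lambda d}(\lambda x)-c_d(x)$ has no jumps, so it is a homomorphism in $d$. Since $(\lambda-1)D$ has finite index in $D$, adding a suitable homomorphism to $c_d$ arranges
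$$c_{\lambda d}(\lambda x)=c_d(x). \tag{11-1}$$

Let $\varphi(x)=c_{Rx-x}(x)$ on $J$. By (11-1), $c_{\lambda^{-k}d}(0)$ does not depend on $k$. So infinitely many Birkhoff sums of $\varphi$ along the orbit of 0 are equal, and by equidistribution $\varphi$ has mean zero. The Denjoy–Koksma inequality [10, Chapter VI] says that for a function of bounded variation and mean zero, the sums $\varphi_q=\sum_{0\le j<q}\varphi R^j$ satisfy $|\varphi_q|\le\operatorname{Var}\varphi$ for infinitely many $q$.

We build a measure by a fixed point argument, as in [7]. Double the points on the orbits of the discontinuities of $\varphi$. This gives a compact metric space on which $R$ is a homeomorphism and $\varphi$ is continuous. The Schauder–Tychonoff theorem gives a probability measure $\mu$ and a constant $\kappa$ with
$$\mu(RE)=\kappa\int_Ee^\varphi\,d\mu.$$
Since $1=\kappa^q\int e^{\varphi_q}d\mu$, the bound on $\varphi_q$ forces $\kappa=1$. The same bound rules out atoms, since an atom would give infinitely many atoms of comparable mass. So the doubling may be ignored. Every such $\mu$ has full support because $R$ is minimal.

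By the chain rule, each such $\mu$ extends uniquely to $\mathbf R$ with $\mu(E+d)=\int_Ee^{c_d}d\mu$ for all $d\in D$. These measures form a non-empty compact convex set. As they have no atoms, convergence in this set is convergence on every bounded interval. By (11-1), the map $\mu\mapsto\mu(\lambda\,\cdot)/\mu(\lambda J)$ takes the set continuously to itself. So it has a fixed point.

Let $h$ be a distribution function of that fixed point. It conjugates $x\mapsto\lambda x$ to an affine map, and it conjugates each $t_d$ to a PL map with $b(t_d,x)=\Sigma(x+d)-\Sigma(x)$. So $h$ is tame for $\Gamma$. If $h$ were affine on an interval, then $\Sigma$ would be constant there on each coset of $D$. This is false, so $h$ is not PL.
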